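\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{itheorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\St{\mathrm{St}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\supp{\mathrm{supp}}

\begin{document}

\title{On the PI-exponent of simple Lie algebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite-dimensional simple algebra, not necessarily associative, over an algebraically closed field of characteristic $p>0$ has a PI-exponent, and we compute it in terms of the multiplicative filtrations of the algebra. It follows that Amitsur's conjecture for finite-dimensional Lie algebras, a theorem of Zaicev in characteristic zero, fails in every positive characteristic. For $p>3$, the exponent of the Witt algebra is irrational, and the exponent of a simple Lie algebra equals its dimension exactly when the algebra is classical.
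\end{abstract}

\maketitle

\section*{introduction}

Let $k$ be a field and $A$ an algebra over $k$, not necessarily associative. The multilinear monomials in $n$ variables, with all orderings and bracketings, define maps $A^{\otimes n}\rightarrow A$. The dimension $c_n(A)$ of their span is the $n$-th \emph{codimension} of $A$. It is the basic numerical invariant of the polynomial identities of $A$. When the limit
\[
\exp(A):=\lim_{n\rightarrow\infty}c_n(A)^{1/n}
\]
exists, it is called the \emph{PI-exponent} of $A$. Regev (\cite{Re}) showed that the codimensions of an associative PI-algebra are exponentially bounded, and Amitsur conjectured that the exponent exists and is an integer.

In characteristic zero, the conjecture was proved by Giambruno-Zaicev (\cite{GZ99}), and the same question was then studied for other classes of algebras. The exponent of a finite-dimensional simple Lie algebra over an algebraically closed field is its dimension by Giambruno-Regev-Zaicev (\cite{GRZ}), and Zaicev (\cite{Za}) proved Amitsur's conjecture for all finite-dimensional Lie algebras. Integrality fails for infinite-dimensional Lie algebras (\cite{ZM}). An arbitrary finite-dimensional simple algebra has an exponent (\cite{GZ12}), which equals the dimension in the presence of a suitable trace form (\cite{GSZ}) but can be fractional (\cite{ZR}).

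These results depend on the characteristic in two ways. Lower bounds for $c_n(A)$ come from polynomials with many alternating sets of variables, which generate large irreducible representations of the symmetric group $S_n$. In characteristic $p$, the corresponding irreducible representations can be exponentially smaller. Moreover, for Lie algebras these polynomials are constructed from the Killing form, which vanishes for most simple Lie algebras in characteristic $p$. As far as we know, it has remained open whether Zaicev's theorem holds in positive characteristic. We show that it holds for no $p$.

\begin{itheorem}[Theorem \ref{thm_witt}]
Let $k$ be any field of characteristic $p>0$. Let $d\geq 4$ be of the form $p^r$ if $p$ is odd, and of the form $2^r-1$ if $p=2$. The simple Zassenhaus algebra $L$ of dimension $d$ over $k$, which is the Witt algebra when $d=p$, satisfies
\[
\exp(L)=\min_{t>0}\left(t^{-1}+1+t+\cdots+t^{d-2}\right).
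\]
This is an irrational number between $3$ and $4$.
\end{itheorem}

We deduce this from a formula valid for all simple algebras. An $\R$-filtration $w$ of $A$ is \emph{multiplicative} if $w(ab)\geq w(a)+w(b)$. If its weights are $w_1,\ldots,w_d$, a product of basis vectors of large total weight vanishes, and this gives $c_n(A)=O\big((\sum_i e^{-w_i})^n\big)$. There is no other constraint on the growth.

\begin{itheorem}[Theorem \ref{thm_formula}]
Let $A$ be a simple algebra of finite dimension $d$ over an algebraically closed field of characteristic $p>0$. Then $\exp(A)$ exists, and
\[
\exp(A)=\inf_{w}\ \sum_{i=1}^d e^{-w_i},
\]
where $w$ runs through the multiplicative filtrations of $A$.
\end{itheorem}

The main step is a lower bound for the dimension of the representation of the symmetric group generated by a high tensor power of a space of multilinear forms (Theorem \ref{thm_growth}). The bound is a variant of Strassen's support functional (\cite{Stn}). Over $\mathbb C$, the link between such functionals, moment polytopes and Schur-Weyl duality was developed by Christandl-Vrana-Zuiddam (\cite{CVZ}). As in the work of Kempf (\cite{Ke}), Ness (\cite{Ne}) and Ramanan-Ramanathan (\cite{RR}), we pass to the semistable graded object of an optimal filtration. Steinberg modules then replace complete reducibility at two places. They turn an invariant polynomial into multilinear invariants, by an adaptation of the argument of Haboush (\cite{Ha}). They also provide tilting summands of large multiplicity, near a prescribed weight, in tensor space. The total number of indecomposable summands of tensor space was estimated by Coulembier-Ostrik-Tubbenhauer (\cite{COT}).

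The formula shows that the exponent of a simple algebra is an algebraic number (Corollary \ref{cor_full}), and it gives the exponents of the graded Lie algebras of Cartan types $W$ and $S$ (Proposition \ref{prop_graded}). For $p>3$, it shows that the theorem of Giambruno-Regev-Zaicev holds precisely for the classical simple Lie algebras (Theorem \ref{thm_classical}). We do not decide whether every non-classical simple Lie algebra has a non-integral exponent.

Section 1 fixes the notation and states the results that we quote. Section 2 proves the lower bound in tensor space, and Section 3 derives the formula for the exponent. Lie algebras are treated in Section 4.

\section{preliminaries on filtrations and tilting modules}

Codimensions do not change under extension of the base field. Unless stated otherwise, $k$ is therefore algebraically closed of characteristic $p>0$. We fix a $k$-vector space $A$ of finite dimension $d\geq 2$ (our results are trivial for $d=1$), and put
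\[
V=A^*,\qquad G=\GL(V),\qquad G'=\SL(V).
\]
The elements of $V^{\otimes n}$ are the $n$-linear forms on $A$. The entropy of a probability vector $\pi$ is $H(\pi)=-\sum_i\pi_i\log\pi_i$.

\subsection{Filtrations}

A \emph{filtration} of $A$ is a function $w:A\rightarrow\R\cup\{\infty\}$ such that $w^{-1}(\infty)=\{0\}$, $w(ca)=w(a)$ for $c\in k^\times$, and $w(a+b)\geq\min(w(a),w(b))$. The subspaces $\{w\geq t\}$ form a flag. So there is an \emph{adapted basis} $\underline e=(e_1,\ldots,e_d)$, that is, one with
\[
w\Big(\sum c_ie_i\Big)=\min\{w(e_i)\mid c_i\neq0\}.
\]
Up to order, the \emph{weights} $w_i=w(e_i)$ depend only on $w$. We put
\[
Z(w)=\sum_{i=1}^de^{-w_i}.
\]
If $A$ is an algebra, $w$ is \emph{multiplicative} when $w(ab)\geq w(a)+w(b)$ for all $a,b$, and we write
\[
\kappa(A)=\inf\{Z(w)\mid w\text{ multiplicative}\}.
\]

\begin{lemma}\label{lem_torus}
Let the algebra $A$ be graded by $\Z^m$. For every multiplicative filtration there is one with the same weights which has a homogeneous adapted basis.
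\end{lemma}

\begin{proof}
The filtrations with given weights form a flag variety, in which the multiplicative ones form a closed subset. This subset is stable under the torus that defines the grading. By Borel's fixed point theorem, it contains a flag of graded subspaces.
\end{proof}

\subsection{Tilting modules}\label{sec_tilting}

All partitions have at most $d$ parts. We view them as dominant weights of $G$ or of $G'$, ordered by dominance, and we put $\rho=(d-1,\ldots,1,0)$. Given a basis $\underline e$ of $A$, let $B\subset G$ be the stabilizer of the subspaces $\langle e_1,\ldots,e_i\rangle$. It is lower triangular in the dual basis of $V$. For a partition $\lambda$, with $\lambda_{d+1}=0$, the vector
\begin{equation}\label{eq_Omega}
\Omega_\lambda=\bigotimes_{i=1}^d(e_1\wedge\cdots\wedge e_i)^{\otimes(\lambda_i-\lambda_{i+1})}\ \in\ E_\lambda=\bigotimes_{i=1}^d(\Lambda^iA)^{\otimes(\lambda_i-\lambda_{i+1})}
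\end{equation}
is a $B$-eigenvector of weight $-\lambda$. Let $\nabla(\lambda)=\mathrm{ind}_B^G\lambda$, and let $T(\lambda)$ be the indecomposable tilting module of highest weight $\lambda$. We use the following facts.

\begin{enumerate}
\item[(T1)] The module $\nabla(\lambda)$ consists of regular functions on $G$, and their product maps $\nabla(\lambda)\otimes\nabla(\nu)$ to $\nabla(\lambda+\nu)$. Evaluation at $1$ identifies $\Hom_G(X,\nabla(\lambda))$ with the space of linear forms $\ell$ on $X$ such that $\ell(bx)=\lambda(b)\ell(x)$ for $b\in B$ (\cite[I.3.3, I.3.4]{Ja}).

\item[(T2)] We have $\Ext^1(X,Y)=0$ if $X$ has a Weyl filtration and $Y$ has a good filtration. There is a surjection $T(\lambda)\rightarrow\nabla(\lambda)$ whose kernel has a good filtration with sections $\nabla(\nu)$, $\nu<\lambda$. Tensor products of exterior powers of $V$ are tilting (\cite[II.4.13, II.E]{Ja}, \cite{Do}).

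\item[(T3)] The algebra $\End_G(V^{\otimes n})$ is spanned by $S_n$ (\cite{DP}).

\item[(T4)] Let $Q=p^r$. The Steinberg module $\St_r=\nabla((Q-1)\rho)$ of $G'$ is simple and self-dual, hence is also a Weyl module. For $\nu$ dominant,
\[
\nabla((Q-1)\rho+Q\nu)\simeq\St_r\otimes\nabla(\nu)^{[r]},\qquad T((Q-1)\rho+Q\nu)\simeq\St_r\otimes T(\nu)^{[r]},
\]
where $[r]$ denotes the Frobenius twist. If one composition factor of an indecomposable $G'$-module has a highest weight of this form, then all of them do (\cite[II.3.18, II.3.19, II.10.5, II.E.9]{Ja}).

\item[(T5)] For a finite-dimensional $G'$-module $Y$, the module $Y\otimes\St_r$ has a good filtration when $r$ is large. Indeed, $(Q-1)\rho+\chi$ is then dominant for every weight $\chi$ of $Y$, and one applies the tensor identity and Kempf's vanishing theorem (\cite[I.3.6, II.4.5]{Ja}).
\end{enumerate}

For a partition $\lambda$ of $n$, let $t(\lambda)$ be the multiplicity of $T(\lambda)$ as a direct summand of $V^{\otimes n}$. The multiplicity of $\nabla(\lambda)$ in a good filtration of $V^{\otimes n}$ is read off from the character, so it is the number $f^\lambda$ of standard tableaux of shape $\lambda$. We have
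\begin{equation}\label{eq_flambda}
(n+d)^{-d^2}e^{nH(\lambda/n)}\leq f^\lambda\leq e^{nH(\lambda/n)}.
\end{equation}
To see this, let $C=n!/\prod\lambda_i!$, which lies between $(n+1)^{-d}e^{nH(\lambda/n)}$ and $e^{nH(\lambda/n)}$. Clearly $f^\lambda\leq C$. The formula $f^\lambda=n!\prod_{i<j}(l_i-l_j)/\prod l_i!$, with $l_i=\lambda_i+d-i$, gives $f^\lambda\geq(n+d)^{-d(d-1)/2}C$.

\subsection{Instability}

A vector $x$ of a finite-dimensional $G$-module $X$ is \emph{semistable} if $0\notin\overline{Gx}$. In that case some invariant homogeneous polynomial of positive degree is non-zero at $x$ (\cite{Ha}).

\begin{theorem}[{\cite[Theorem 3.4, Corollary 3.5]{Ke}}]\label{thm_kempf}
Suppose that $x\neq0$ is not semistable. Then the stabilizer of $x$ lies in a parabolic subgroup $P\subset G$ such that every maximal torus of $P$ has a cocharacter $\gamma$ with $\lim_{t\rightarrow0}\gamma(t)x=0$.
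\end{theorem}

\section{Representations of symmetric groups generated by tensor powers}

In this section $A$ is only a vector space. For a subspace $M\subset V^{\otimes n}$, we denote by $\langle M\rangle$ the $S_n$-submodule that it generates. We estimate the dimension of $\langle N^{\otimes j}\rangle$ for fixed $N$ and large $j$.

\subsection{The growth rate}

Let $0\neq N\subset V^{\otimes n}$, and let $\underline e$ be a basis of $A$. The \emph{content} of an $n$-tuple of basis vectors is the element $\chi\in\Z^d$ that counts the occurrences of each $e_i$. Let $\supp_{\underline e}(N)$ be the set of contents of the tuples on which some form in $N$ is non-zero. For a filtration $w$ with adapted basis $\underline e$, put
\[
\mu_N(w)=\frac1n\max\{\langle\chi,w\rangle\mid\chi\in\supp_{\underline e}(N)\},\qquad\text{where }\langle\chi,w\rangle=\sum_i\chi_iw_i.
\]
This does not depend on $\underline e$, since $n\mu_N(w)$ is the maximum of $\sum w(a_i)$ over all tuples $(a_1,\ldots,a_n)$ on which $N$ does not vanish. Define
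\[
h(N)=\inf_w\big(\mu_N(w)+\log Z(w)\big).
\]
The expression in parentheses is unchanged when a constant is added to $w$. We call $N$ \emph{concise} if every non-zero vector of $A$ occurs in a tuple on which $N$ does not vanish.

\begin{theorem}\label{thm_growth}
Let $N\subset V^{\otimes n}$ be concise and let $\varepsilon>0$. There is an integer $m\geq1$ such that
\[
\liminf_{j\rightarrow\infty}\frac{1}{nmj}\log\dim\langle N^{\otimes mj}\rangle\geq h(N)-\varepsilon.
\]
\end{theorem}

\begin{remark}
The bound is sharp. If $\mu_N(w)=0$, the forms in $\langle N^{\otimes j}\rangle$ vanish on all tuples of basis vectors of positive total weight, and there are at most $Z(w)^{nj}$ other tuples. Hence $\dim\langle N^{\otimes j}\rangle\leq e^{njh(N)}$.
\end{remark}

\subsection{Partitions that detect a subspace}

\begin{definition}
A partition $\lambda$ of $n$ \emph{detects} a subspace $M\subset V^{\otimes n}$ if some $G$-morphism $V^{\otimes n}\rightarrow\nabla(\lambda)$ is non-zero on $M$.
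\end{definition}

Every partition $\nu$ detects $V^{\otimes|\nu|}$: apply (T1) to the product of minors defined by $\Omega_\nu$. If $\lambda$ detects $M$, then $\lambda+\nu$ detects $M\otimes V^{\otimes|\nu|}$, because a product of non-zero regular functions on $G$ is non-zero. Counting the cosets of $S_n\times S_b$ in $S_{n+b}$, we also see that
\begin{equation}\label{eq_padding}
\dim\langle M\otimes V^{\otimes b}\rangle\leq\binom{n+b}{b}d^{\,b}\dim\langle M\rangle.
\end{equation}

\begin{lemma}\label{lem_size}
If $\lambda$ detects $M\subset V^{\otimes n}$, then $\dim\langle M\rangle\geq(n+1)^{-d^2}t(\lambda)$.
\end{lemma}

\begin{proof}
Let $M'$ be the $G$-module generated by $\langle M\rangle$. The entries of $g^{\otimes n}$ are monomials of degree $n$ in the $d^2$ entries of $g$, so these operators span a space of dimension at most $(n+1)^{d^2}$. Thus $\dim M'\leq(n+1)^{d^2}\dim\langle M\rangle$. The space $M'$ is stable under $S_n$, hence under $\End_G(V^{\otimes n})$ by (T3).

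Choose $\theta:V^{\otimes n}\rightarrow\nabla(\lambda)$ and $y\in M$ with $\theta(y)\neq0$. By (T2), $\theta$ lifts to a morphism $\tilde\theta:V^{\otimes n}\rightarrow T(\lambda)$, and $\tilde\theta(y)\neq0$. Let $\iota_1,\ldots,\iota_{t(\lambda)}$ be the inclusions of the copies of $T(\lambda)$ in a direct sum decomposition of $V^{\otimes n}$. The vectors $\iota_i\tilde\theta(y)$ are linearly independent and lie in $M'$.
\end{proof}

\begin{lemma}\label{lem_mult}
Let $n$ be large in terms of $d$, and let $Q=p^r\geq n^{3/4}$. Let $\lambda$ be a partition of $n$ with $\lambda_d>0$ and
\begin{equation}\label{eq_congruence}
\lambda_i-\lambda_{i+1}\equiv-1\pmod Q,\qquad 1\leq i<d.
\end{equation}
Then $t(\lambda)\geq f^\lambda/2$.
\end{lemma}

\begin{proof}
Decomposing $V^{\otimes n}$ into indecomposable tilting modules gives
\begin{equation}\label{eq_decomposition}
f^\lambda=t(\lambda)+\sum_{\lambda'>\lambda}t(\lambda')\,\big(T(\lambda'):\nabla(\lambda)\big),
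\end{equation}
and likewise $t(\lambda')\leq f^{\lambda'}$. Consider a non-zero term of the sum. As a weight of $G'$, we have $\lambda=(Q-1)\rho+Q\nu$ with $\nu$ dominant. By (T4), also $\lambda'=(Q-1)\rho+Q\nu'$ with $\nu'$ dominant, and
\[
\big(T(\lambda'):\nabla(\lambda)\big)=\big(T(\nu'):\nabla(\nu)\big)\leq\dim T(\nu').
\]
The weight $\nu'$ is a sum of at most $n/Q\leq n^{1/4}$ fundamental weights, and $T(\nu')$ is a summand of the corresponding tensor product of exterior powers. So $\dim T(\nu')\leq2^{dn^{1/4}}$.

Put $x=\lambda/n$ and $x'=\lambda'/n$. The vector $\lambda'-\lambda$ is non-zero, its entries have sum zero, and they are congruent to each other modulo $Q$. Hence $\|x'-x\|_1\geq Q/n\geq n^{-1/4}$. Since $x'$ dominates $x$ and $\log x_i$ is non-increasing in $i$, we have $\sum x_i'\log x_i\geq\sum x_i\log x_i$. By Pinsker's inequality,
\[
H(x')=-\sum_ix_i'\log x_i-\sum_ix_i'\log\frac{x_i'}{x_i}\leq H(x)-\frac12\|x'-x\|_1^2.
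\]
Now \eqref{eq_flambda} gives $f^{\lambda'}\leq(n+d)^{d^2}e^{-\sqrt n/2}f^\lambda$. There are at most $(n+1)^d$ partitions $\lambda'$, so the sum in \eqref{eq_decomposition} is at most
\[
(n+1)^d(n+d)^{d^2}\,2^{dn^{1/4}}e^{-\sqrt n/2}f^\lambda.
\]
This is less than $f^\lambda/2$ for large $n$.
\end{proof}

\begin{proposition}\label{prop_entropy}
Suppose that $\lambda^{(j)}$ detects $M_j\subset V^{\otimes n_j}$, where $n_j\rightarrow\infty$ and $\lambda^{(j)}/n_j\rightarrow\pi$ with $\pi_d>0$. Then
\[
\liminf_{j\rightarrow\infty}\frac1{n_j}\log\dim\langle M_j\rangle\geq H(\pi).
\]
\end{proposition}

\begin{proof}
Let $Q_j$ be the least power of $p$ that is at least $n_j^{4/5}$. There is a partition $\nu^{(j)}$ of size $b_j\leq d^2Q_j=o(n_j)$ such that $\lambda^{(j)}+\nu^{(j)}$ satisfies \eqref{eq_congruence} modulo $Q_j$. For large $j$ we have $Q_j\geq(n_j+b_j)^{3/4}$. The partition $\lambda^{(j)}+\nu^{(j)}$ detects $M_j\otimes V^{\otimes b_j}$. By Lemmas \ref{lem_size} and \ref{lem_mult} and by \eqref{eq_flambda},
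\[
\dim\langle M_j\otimes V^{\otimes b_j}\rangle\geq e^{n_jH(\pi)-o(n_j)}.
\]
The factor lost in \eqref{eq_padding} is $e^{o(n_j)}$.
\end{proof}

\subsection{The optimal filtration}\label{sec_optimal}

Let $N\subset V^{\otimes n}$ be concise. Then the infimum defining $h(N)$ is attained. Indeed, we may normalize $w$ by $\min w_i=0$. Then $\log Z(w)\geq0$, and $\mu_N(w)\geq\frac1n\max w_i$ by conciseness, so we may restrict to a compact set of weights. Moreover, only finitely many sets occur as $\supp_{\underline e}(N)$, and for each of them the function to be minimized is continuous in the weights.

Fix a minimizer $w$ and an adapted basis $\underline e$ with $w_1\leq\cdots\leq w_d$. Group the indices into \emph{blocks} on which $w_i$ is constant, and let $G_w\subset G$ be the corresponding block diagonal subgroup. Put
\[
\pi_i=e^{-w_i}/Z(w).
\]
The vector $\pi$ is positive, constant on each block, and strictly decreasing from one block to the next. Grade $V^{\otimes n}$ by the total weight of tuples of basis vectors, and let $N^0$ be the projection of $N$ to the degree $n\mu_N(w)$. As $N$ has no component of higher degree, the $S_{nj}$-equivariant projection of $V^{\otimes nj}$ to the degree $nj\mu_N(w)$ maps $N^{\otimes j}$ onto $(N^0)^{\otimes j}$. Hence
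\begin{equation}\label{eq_graded}
\dim\langle N^{\otimes j}\rangle\geq\dim\langle(N^0)^{\otimes j}\rangle.
\end{equation}

\begin{lemma}\label{lem_first_order}
For every $g\in G_w$, the vector $n\pi$ lies in the convex hull of $\supp_{g\underline e}(N^0)$. Moreover, $H(\pi)=h(N)$.
\end{lemma}

\begin{proof}
The basis $g\underline e$ is adapted to $w$, and $\supp_{g\underline e}(N^0)$ is the subset of $\supp_{g\underline e}(N)$ on which $\langle\chi,w\rangle$ is maximal. For $u\in\R^d$, consider the filtration with weights $w_i+tu_i$ in this basis. The right derivative of $\mu_N+\log Z$ at $t=0$ is
\[
\frac1n\max\{\langle\chi,u\rangle\mid\chi\in\supp_{g\underline e}(N^0)\}-\langle\pi,u\rangle.
\]
It is non-negative for all $u$, which proves the first assertion. In particular $\langle\pi,w\rangle=\mu_N(w)$, and so $H(\pi)=\langle\pi,w\rangle+\log Z(w)=h(N)$.
\end{proof}

Let $\Pi$ be the set of vectors $\pi'$ that are constant on blocks and such that $n\pi'$ lies in all the convex hulls of Lemma \ref{lem_first_order}. There are finitely many of these hulls, so $\Pi$ is a rational polytope containing $\pi$. Given $\varepsilon>0$, choose a rational point $\pi'\in\Pi$ so close to $\pi$ that it is positive and non-increasing, with
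\begin{equation}\label{eq_approx}
H(\pi')\geq h(N)-\varepsilon.
\end{equation}
Choose $m_0\geq1$ such that $\lambda=m_0n\pi'$ is integral. Let $y_1,\ldots,y_a$ be a basis of $N^0$, and let $y=(y_1,\ldots,y_a)$. With the notation of \eqref{eq_Omega}, put
\begin{equation}\label{eq_x}
x=y^{\otimes m_0}\otimes\Omega_\lambda\ \in\ X=\big((V^{\otimes n})^{\oplus a}\big)^{\otimes m_0}\otimes E_\lambda.
\end{equation}
The centre of $G$ acts trivially on $X$, because $|\lambda|=m_0n$.

\begin{lemma}\label{lem_semistable}
The vector $x$ is semistable.
\end{lemma}

\begin{proof}
Since $\lambda$ is constant on blocks, $\Omega_\lambda$ is an eigenvector of $G_w$. A cocharacter of $G_w$ is diagonal in the basis of $V$ dual to some $g\underline e$, $g\in G_w$, say with weights $u\in\Z^d$. The smallest weight of this cocharacter occurring in $x$ is
\[
m_0\min\{\langle\chi,u\rangle\mid\chi\in\supp_{g\underline e}(N^0)\}-\langle\lambda,u\rangle.
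\]
It is at most $0$, as $\pi'\in\Pi$. So no cocharacter of $G_w$ drives $x$ to $0$.

Let $S$ be the largest subtorus of the centre of $G_w$ on which all characters in $\supp_{\underline e}(N^0)$ agree. The space $X_*(S)\otimes\R$ contains $(w_1,\ldots,w_d)$, whose entries on distinct blocks are distinct. Thus the centralizer of $S$ is $G_w$. The torus $S$ acts on $x$ by a character, which is trivial by the preceding paragraph. If $x$ were not semistable, $S$ would lie in the group $P$ of Theorem \ref{thm_kempf}. A maximal torus of $P$ containing $S$ lies in $G_w$ and has a cocharacter driving $x$ to $0$, a contradiction.
\end{proof}

\subsection{From invariant polynomials to multilinear invariants}

In characteristic $p$, every invariant linear form on every tensor power of $X$ may vanish on the powers of a semistable vector. The next lemma remedies this at the cost of a bounded number of additional factors.

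\begin{lemma}\label{lem_haboush}
Let $x$ be a semistable vector of a finite-dimensional $G$-module $X$. There are $l\geq1$ and a multiple $b\geq0$ of $d$ such that, for every $j\geq1$, some $G'$-invariant linear form on $X^{\otimes lj}\otimes V^{\otimes b}$ is non-zero on $x^{\otimes lj}\otimes V^{\otimes b}$.
\end{lemma}

\begin{proof}
Let $f$ be an invariant homogeneous polynomial of degree $l\geq1$ with $f(x)=1$. There is a linear form $\tilde f$ on $X^{\otimes l}$ with $\tilde f(z^{\otimes l})=f(z)$ for all $z\in X$. Its restriction to the $G$-module $Y$ generated by $x^{\otimes l}$ is invariant. For large $r$, (T2), (T4) and (T5) give
\[
\Ext^1_{G'}\big(X^{\otimes l}/Y,\End(\St_r)\big)=\Ext^1_{G'}\big(\St_r,(X^{\otimes l}/Y)^*\otimes\St_r\big)=0.
\]
Hence $\tilde f\cdot\mathrm{id}:Y\rightarrow\End(\St_r)$ extends to a $G'$-morphism $\varphi:X^{\otimes l}\rightarrow\End(\St_r)$. Following $\varphi^{\otimes j}$ by the composition of endomorphisms, we get a $G'$-morphism
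\[
X^{\otimes lj}\longrightarrow\End(\St_r),\qquad x^{\otimes lj}\longmapsto\mathrm{id}.
\]
The partition $(p^r-1)\rho$ detects the full tensor power of its size, and $\St_r$ is simple. So $\End(\St_r)^*\simeq\St_r\otimes\St_r$ is a quotient of $V^{\otimes b}$, with $b=(p^r-1)d(d-1)$. Pairing the above morphism with this quotient map gives the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_growth}]
By Lemma \ref{lem_semistable}, we can apply Lemma \ref{lem_haboush} to the vector \eqref{eq_x}. Put $m=m_0l$. The module $X^{\otimes lj}$ is a direct sum of copies of $V^{\otimes nmj}\otimes E_\lambda^{\otimes lj}$, and each component of $x^{\otimes lj}$ lies in $(N^0)^{\otimes mj}\otimes\Omega_\lambda^{\otimes lj}$. We therefore obtain a $G'$-invariant linear form $\beta$ on $V^{\otimes(nmj+b)}\otimes E_\lambda^{\otimes lj}$ such that
\[
\ell=\beta\big(\,\cdot\otimes\Omega_\lambda^{\otimes lj}\big)
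\]
is non-zero on $M_j=(N^0)^{\otimes mj}\otimes V^{\otimes b}$. The action of the centre shows that $\beta\circ g=\det(g)^{b/d}\beta$ for $g\in G$. Consequently $\ell$ transforms under $B$ by the character
\[
\lambda^{(j)}=lj\lambda+(b/d,\ldots,b/d).
\]
By (T1), $\lambda^{(j)}$ detects $M_j$. Since $\lambda^{(j)}/(nmj+b)\rightarrow\pi'$, the theorem follows from Proposition \ref{prop_entropy} together with \eqref{eq_padding}, \eqref{eq_graded} and \eqref{eq_approx}.
\end{proof}

\section{The PI-exponent of a simple algebra}

From now on $A$ is a \emph{simple} algebra: $A^2\neq0$, and the only two-sided ideals are $0$ and $A$. We apply Theorem \ref{thm_growth} to the forms defined by the multilinear polynomials of a fixed degree, and then let this degree grow.

\begin{theorem}\label{thm_formula}
The exponent of $A$ exists, and $\exp(A)=\kappa(A)$.
\end{theorem}

\begin{remark}
In characteristic zero, the existence of the exponent of a simple algebra is due to Giambruno-Zaicev (\cite{GZ12}). Joining polynomials by means of the multiplication algebra, as in Lemma \ref{lem_product}, is a standard device of that theory. The construction at the end of the proof of Proposition \ref{prop_limit} is an analogue of the Rota-Strang construction of a submultiplicative norm (\cite{RS}).
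\end{remark}

\subsection{Forms defined by polynomials}

The ideal $\{a\mid aA=Aa=0\}$ is zero. So, for any basis of $A$, a non-zero element has a non-zero product with some basis vector, on the left or on the right. In particular the map $f\mapsto(fx_{n+1},x_{n+1}f)$ is injective on multilinear polynomials modulo identities, and
\begin{equation}\label{eq_monotone}
c_n(A)\leq2c_{n+1}(A).
\end{equation}
By Burnside's theorem, there is an integer $s$ such that $\End(A)$ is spanned by the products of at most $s$ operators of left or right multiplication.

Let $N_{n,l}\subset V^{\otimes n}$ be the span of the forms
\[
(x_1,\ldots,x_n)\longmapsto\xi\big(f(x_1,\ldots,x_n,a_1,\ldots,a_i)\big),
\]
where $0\leq i\leq l$, $\xi\in V$, $a_1,\ldots,a_i\in A$, and $f$ is a multilinear polynomial. This space is stable under $S_n$. We write $N_n=N_{n,0}$, which is concise by the observation above. By \eqref{eq_monotone},
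\begin{equation}\label{eq_dimN}
\dim N_{n,l}\leq\sum_{i=0}^ld^{\,i+1}c_{n+i}(A)\leq(l+1)\,d\,(2d)^lc_{n+l}(A).
\end{equation}

\begin{lemma}\label{lem_product}
We have $N_{n,l}\otimes N_{n',l'}\subset N_{n+n',l+l'+2s}$. In particular $\langle N_n^{\otimes j}\rangle\subset N_{nj,2sj}$.
\end{lemma}

\begin{proof}
Choose $a,a'\in A$ and $\eta\in V$ with $\eta(aa')=1$. For $\xi,\xi'\in V$, let $\phi=\xi(\cdot)a$ and $\phi'=\xi'(\cdot)a'$. Then $\xi(f)\xi'(f')=\eta\big(\phi(f)\phi'(f')\big)$. It remains to expand $\phi$ and $\phi'$ in products of at most $s$ multiplication operators.
\end{proof}

\subsection{Construction of multiplicative filtrations}

\begin{proposition}\label{prop_limit}
Put $h_n=h(N_n)$. Then $\limsup_nh_n\geq\log\kappa(A)$.
\end{proposition}

\begin{proof}
The trivial filtration gives $h_n\leq\log d$. Let $w^{(n)}$ be a minimizer for $N_n$, normalized by $\mu_{N_n}(w^{(n)})=0$. Then $Z(w^{(n)})=e^{h_n}\leq d$, so all its weights are at least $-\log d$. Choose an adapted basis $\underline e^{(n)}$ with non-decreasing weights. Fix $R>0$ and put
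\[
u_i^{(n)}=\min(w_i^{(n)},R)\in[-\log d,R].
\]
By the \emph{degree} of a product of vectors of $\underline e^{(n)}$, with any bracketing, we mean the sum of the numbers $u_i^{(n)}$ attached to its factors. A non-zero product of length $n$ has degree at most $0$.

\emph{Claim: for fixed $m$ and large $n$, a non-zero product of length $m$ has degree at most $C=(2s+1)\log d$.}

Let $\delta$ be the degree of such a product, and let $j=\lfloor n/(m+2s)\rfloor$. Some form in $N_m$ is non-zero on the tuple of its factors. Apply Lemma \ref{lem_product} to the $j$-th tensor power of this form, and expand the constants in the basis $\underline e^{(n)}$. We obtain a non-zero product made of $j$ copies of the given factors and at most $2sj$ other basis vectors. Multiplying by further basis vectors, we extend it to a non-zero product of length exactly $n$. Therefore
\[
j\delta-(n-mj)\log d\leq0.
\]
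Since $n/j-m\rightarrow2s$, the claim follows.

Pass to a subsequence along which $u^{(n)}$ converges to some $u\in\R^d$. Let $\mathcal Z_m$ be the set of complete flags $A=A_1\supset\cdots\supset A_d\neq0$ with the following property: every product $A_{i_1}\cdots A_{i_l}$, with any bracketing, is zero whenever $l\leq m$ and $u_{i_1}+\cdots+u_{i_l}>C+1$. The sets $\mathcal Z_m$ are closed in the flag variety and decrease with $m$. By the claim, $\mathcal Z_m$ contains the flag $A_i=\langle e_i^{(n)},\ldots,e_d^{(n)}\rangle$ for all large $n$ in the subsequence. As the flag variety is noetherian, some flag lies in every $\mathcal Z_m$.

For this flag, let $F^t$ be the span of all products $A_{i_1}\cdots A_{i_l}$ with $l\geq1$ and $u_{i_1}+\cdots+u_{i_l}\geq t$. Then
\[
F^tF^{t'}\subset F^{t+t'},\qquad A_i\subset F^{u_i},\qquad F^t=0\ \text{ for }t>C+1.
\]
Hence $w(a)=\sup\{t\mid a\in F^t\}$ is a multiplicative filtration. Its $i$-th smallest weight is at least $u_i$, because $\dim A_i=d-i+1$. Thus
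\[
\kappa(A)\leq\sum_ie^{-u_i}\leq e^{\limsup h_n}+de^{-R},
\]
and we let $R$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_formula}]
Let $w$ be a multiplicative filtration with largest weight $w_d$. Every multilinear polynomial vanishes on a tuple of adapted basis vectors of total weight greater than $w_d$. The number of the remaining $n$-tuples is at most $e^{w_d}Z(w)^n$. Hence $c_n(A)\leq de^{w_d}Z(w)^n$, and
\[
\limsup_nc_n(A)^{1/n}\leq\kappa(A).
\]

Conversely, fix $n$ and $\varepsilon>0$. By Lemma \ref{lem_product} and \eqref{eq_dimN},
\[
\dim\langle N_n^{\otimes j}\rangle\leq(2sj+1)\,d\,(2d)^{2sj}c_{(n+2s)j}(A).
\]
Theorem \ref{thm_growth} bounds the left side from below when $j$ runs through the multiples of some $m$. This gives a lower bound for $c_i(A)$ along an arithmetic progression, which \eqref{eq_monotone} extends to all $i$:
\[
\liminf_{i\rightarrow\infty}\frac{\log c_i(A)}{i}\geq\frac{n(h_n-\varepsilon)-2s\log(2d)}{n+2s}.
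\]
Let $\varepsilon\rightarrow0$ and take the upper limit over $n$. By Proposition \ref{prop_limit}, the left side is at least $\log\kappa(A)$.
\end{proof}

\begin{corollary}\label{cor_full}
The exponent of $A$ is an algebraic number. It equals $d$ if and only if $\sum_iw_i\leq0$ for every multiplicative filtration $w$, and otherwise it is smaller.
\end{corollary}

\begin{proof}
Fix a basis and put $z_i=e^{-w_i}$. Multiplicativity means that $z_l\leq z_iz_j$ whenever $e_l$ occurs in $e_ie_j$. Only finitely many such systems of inequalities arise as the basis varies. So $\kappa(A)$ is the infimum of $\sum z_i$ on a semialgebraic set defined over $\mathbb Q$, and it is algebraic by the Tarski-Seidenberg theorem.

The trivial filtration gives $\kappa(A)\leq d$. If $\sum w_i\leq0$, then $Z(w)\geq d$ by convexity. If $w$ is multiplicative and $\sum w_i>0$, then $tw$ is multiplicative and $Z(tw)<d$ for small $t>0$.
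\end{proof}

\section{Exponents of simple Lie algebras}

For a Lie algebra, $c_n$ is the usual codimension of its multilinear Lie identities. We now evaluate $\kappa$ for simple Lie algebras. Our reference for their structure is \cite{Str}.

\subsection{Witt and special algebras}

Let $\underline r=(r_1,\ldots,r_m)$ be positive integers. The Lie algebra $W(m;\underline r)$ has the basis $x^{(a)}\partial_j$, where $1\leq j\leq m$ and $x^{(a)}$ is a divided power monomial with $0\leq a_i<p^{r_i}$. It is graded by $\Z^m$, with $x^{(a)}\partial_j$ in degree $a-\epsilon_j$, where $\epsilon_1,\ldots,\epsilon_m$ is the standard basis. We have
\[
[\partial_i,x^{(a)}\partial_j]=x^{(a-\epsilon_i)}\partial_j,
\]
where a monomial with a negative exponent is zero.

\begin{proposition}\label{prop_graded}
Let $L=\bigoplus_{b\in\Z^m}L_b$ be a simple graded subalgebra of $W(m;\underline r)$ containing $\partial_1,\ldots,\partial_m$. Then
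\[
\exp(L)=\inf_{t_1,\ldots,t_m>0}\ \sum_b(\dim L_b)\,t_1^{b_1}\cdots t_m^{b_m}.
\]
\end{proposition}

\begin{proof}
For $\tau\in\R^m$, giving $L_b$ the weight $-\langle b,\tau\rangle$ defines a multiplicative filtration. Its value of $Z$ is the displayed sum at $t_i=e^{\tau_i}$. By Theorem \ref{thm_formula} and Lemma \ref{lem_torus}, it is enough to show the following: if $w$ is multiplicative and $\tau_i=w(\partial_i)$, then $w(D)\leq-\langle b,\tau\rangle$ for every non-zero $D\in L_b$.

Write $D=\sum_jc_jx^{(b+\epsilon_j)}\partial_j$, choose $j$ with $c_j\neq0$, and put $a=b+\epsilon_j$. Then $\prod_i(\mathrm{ad}\,\partial_i)^{a_i}D=c_j\partial_j$. Hence $\tau_j\geq w(D)+\langle a,\tau\rangle$, as required.
\end{proof}

\begin{example}
The algebra $W(m;\underline r)$ is simple unless $p=2$ and $m=1$, and its exponent is
\[
\inf_{t_1,\ldots,t_m>0}\ \big(t_1^{-1}+\cdots+t_m^{-1}\big)\prod_{i=1}^m\big(1+t_i+\cdots+t_i^{p^{r_i}-1}\big).
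\]
The proposition also applies to the simple special algebras $S(m;\underline r)^{(1)}$, $m\geq3$.
\end{example}

\subsection{Irrational exponents}

Put $d=p^r$ if $p$ is odd, and $d=2^r-1$ with $r\geq2$ if $p=2$. The simple \emph{Zassenhaus algebra} of dimension $d$ is the derived algebra of $W(1;r)$. It is defined over $\mathbb F_p$ and has the basis $e_i=x^{(i+1)}\partial$, $-1\leq i\leq d-2$. It is simple over every field of characteristic $p$. Indeed, the relations $[e_{-1},e_i]=e_{i-1}$ show that a non-zero ideal contains $e_{-1},\ldots,e_{d-3}$, and $[e_0,e_{d-2}]=(d-2)e_{d-2}\neq0$.

\begin{theorem}\label{thm_witt}
Let $L$ be the simple Zassenhaus algebra of dimension $d\geq4$ over an arbitrary field of characteristic $p$. Then
\[
\exp(L)=\min_{t>0}\left(t^{-1}+1+t+\cdots+t^{d-2}\right).
\]
This number is irrational and lies strictly between $3$ and $4$.
\end{theorem}

\begin{proof}
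Extend the scalars to an algebraic closure. By Proposition \ref{prop_graded}, $\exp(L)$ is the infimum $z$ of $P(t)=\sum_{i=-1}^{d-2}t^i$ over $t>0$. It is attained at the unique positive solution $\tau$ of $P'(\tau)=0$, that is, of
\begin{equation}\label{eq_critical}
\tau^2+2\tau^3+\cdots+(d-2)\tau^{d-1}=1.
\end{equation}
We have $z>\tau^{-1}+1+\tau\geq3$ and $z\leq P(1/2)<4$.

The left side of \eqref{eq_critical} is less than $1$ at $1/2$ and greater than $1$ at $1$. So $u=1/\tau$ satisfies $1<u<2$. By \eqref{eq_critical}, $u$ is an algebraic integer, hence it is irrational. Next, $t(1-t)P(t)=1-t^d$. Evaluating this identity and its derivative at $\tau$ gives
\[
\tau(1-\tau)z=1-\tau^d,\qquad(1-2\tau)z=-d\tau^{d-1}.
\]
Eliminating $\tau^d$, we find
\[
u^2-(d-1)\frac zd\,u+(d-2)\frac zd=0.
\]
If $z$ were rational, this would be the minimal polynomial of $u$, and its coefficients would be integers. Then $z/d=(d-1)z/d-(d-2)z/d$ would be an integer, which contradicts $0<z<4\leq d$.
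\end{proof}

\begin{example}
The five-dimensional Witt algebra in characteristic $5$ has exponent $3.834\ldots$. In any fixed characteristic, the exponents of the Zassenhaus algebras increase strictly with $d$. Their limit is $4$, since $\tau\rightarrow1/2$ by \eqref{eq_critical}.
\end{example}

\subsection{Classical Lie algebras}

Assume $p>3$. A simple Lie algebra is \emph{classical} if it is the quotient by its centre of the Lie algebra of a simply connected simple algebraic group, the exceptional types included. By the classification theorem of Block-Wilson-Strade-Premet (\cite{PS}), every other finite-dimensional simple Lie algebra is of Cartan type or, for $p=5$, of Melikian type. We need only the following numerical consequence (cf. \cite[Chapters 4 and 6]{Str}). An algebra of Cartan type in $m$ variables has a subalgebra of codimension $m$. Its dimension is at least $p^m-2$, and at least $p$ if $m=1$. A Melikian algebra has a subalgebra of codimension $5$ and dimension at least $125$.

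\begin{theorem}\label{thm_classical}
Let $L$ be a finite-dimensional simple Lie algebra over an algebraically closed field of characteristic $p>3$. Then $\exp(L)=\dim L$ if and only if $L$ is classical.
\end{theorem}

\begin{proof}
Let $L=\mathfrak h\oplus\bigoplus_\alpha ke_\alpha$ be classical, graded by the root lattice. By Corollary \ref{cor_full} and Lemma \ref{lem_torus}, we have to show that $\sum w_i\leq0$ for a multiplicative filtration $w$ with a homogeneous adapted basis. Let $0\neq h\in\mathfrak h$. Since $L$ has no centre, $[h,e_\alpha]$ is a non-zero multiple of $e_\alpha$ for some root $\alpha$. So $w(e_\alpha)\geq w(h)+w(e_\alpha)$, that is, $w(h)\leq0$. For every root $\alpha$, the element $[e_\alpha,e_{-\alpha}]\in\mathfrak h$ is non-zero, and therefore $w(e_\alpha)+w(e_{-\alpha})\leq0$. Summing over the basis gives $\sum w_i\leq0$.

Suppose now that $L$ is not classical. By the facts recalled above, it has a subalgebra $L_{(0)}$ of some codimension $m\geq1$ with $\dim L>m^2+2m$. Put $L_{(i)}=L$ for $i<0$, and
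\[
L_{(i+1)}=\{y\in L_{(i)}\mid[y,L]\subset L_{(i)}\},\qquad i\geq0.
\]
The Jacobi identity and induction on $i+j$ give $[L_{(i)},L_{(j)}]\subset L_{(i+j)}$. The intersection of the $L_{(i)}$ is a proper ideal, hence zero. So $w(y)=\sup\{i\mid y\in L_{(i)}\}$ is a multiplicative filtration. As $L_{(0)}/L_{(1)}$ embeds in $\End(L/L_{(0)})$, we obtain
\[
\sum_iw_i\geq-m+\dim L_{(1)}\geq\dim L-m^2-2m>0.
\]
By Corollary \ref{cor_full}, $\exp(L)<\dim L$.
\end{proof}

\end{document}
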